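\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{MORE FORMULAS FOR $\pi$,\\ AND WHEN THERE ARE NONE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almkvist, Krattenthaler and Petersson proved that there is an expansion
$\pi=\sum_{n\ge0}S(n)\big/\binom{mn}{pn}a^n$, with $S$ a rational polynomial,
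when $m=8k$, $p=4k$, $a=(-4)^k$. We give a necessary and sufficient condition for
such an expansion, for all $m,p$ and all rational $a$, and show that degree
$m-\gcd(m,p)$ always suffices. Expansions exist for every ratio $p/m$. For given
$m$ and $p$ they exist for only finitely many $a$, and these can be computed. For
$m=2p$ and integral $a$ we prove that the known family is the only one, and that
its degree $4k$ cannot be lowered.
\end{abstract}

\section{Introduction}

Gosper's series \cite{Gosper}
\[
\pi=\sum_{n=0}^\infty\frac{50n-6}{\binom{3n}{n}2^n}
\]
has many relatives. One of them is
\begin{equation}\label{eq:52}
\pi=\frac1{189}\sum_{n=0}^\infty
\frac{-14964+178322n-2211676n^2+4417414n^3-3179000n^4}{\binom{5n}{2n}(-2)^n}.
\end{equation}
Let $m>p\ge1$ be integers and let $a\ne0$ be rational. We call $(m,p,a)$
{\it admissible} if
\begin{equation}\label{eq:pi}
\pi=\sum_{n=0}^\infty\frac{S(n)}{\binom{mn}{pn}a^n}
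\end{equation}
for some polynomial $S$ with rational coefficients.

Starting from Gosper's formula and one of Bellard \cite{Bellard}, Almkvist,
Krattenthaler and Petersson \cite{AKP} asked which triples are admissible (see also
\cite[Sec.~3]{Kratt}). The beta integral led them to look at triples for which
$x^p(1-x)^{m-p}-a$ vanishes at $i$ or $1+i$, and among these they found twelve
formulas by computer. Their main theorem says that $(8k,4k,(-4)^k)$ is admissible
for every $k$, with a polynomial of degree $4k$. Its proof evaluates a determinant
of order about $16k^2$. They left open why the denominators of the polynomial are
so much smaller than this determinant.

Since then, Chu \cite{Chu} and Chu and Zhang \cite{CZ} have derived many related
series from Dougall's sums. Sun \cite{Sun1,Sun2} has evaluated series with
$\binom{3n}n$, $\binom{4n}{2n}$ and $\binom{4n}n$ by beta integrals and
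telescoping, and Le Lan \cite{LeLan} has proved further identities of this kind. We
know of no earlier result for general $m$ and $p$, and of none that rules out a
formula \eqref{eq:pi}.

In Section~\ref{sec:2} we characterize the admissible triples and construct $S$
with $\deg S\le m-\gcd(m,p)$ (Theorem~\ref{T1}). In particular, a zero at $i$ or
$1+i$ is always sufficient. The table shows a few of the resulting cases
($j\ge0$, $k\ge1$).

\begin{center}
\begin{tabular}{c|c|c|cl}
$m$&$p$&$a$&$\deg S\le$&\\
\cline{1-4}
$2j+3$&$2$&$2(-1)^j$&$2j+2$&Gosper, \eqref{eq:52}, Bellard for $j=0,1,2$\\
$4j+3$&$1$&$2(-4)^j$&$4j+2$&\\
$3k$&$k$&$2^k$&$2k$&\\
$5k$&$2k$&$(-2)^k$&$4k$&\cite{AKP} for $k=2$\\
$12k$&$4k$&$(-4)^k$&$8k$&\cite{AKP} for $k=1$\\
$8k$&$4k$&$(-4)^k$&$4k$&\cite{AKP}
\end{tabular}
\end{center}

In Section~\ref{sec:3} we show that each pair $(m,p)$ admits only finitely many
$a$, and that an algorithm finds them all (Theorem~\ref{T2}). Sections~\ref{sec:4}
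and~\ref{sec:5} treat $m=2p$. There the last line of the table contains all
admissible integers $a$ (Theorem~\ref{T3}). Its polynomials are unique, have the
least possible degree, and have small denominators (Theorem~\ref{T4}).

Two questions remain open. We have a criterion and an algorithm for every $(m,p)$,
but no closed list of all admissible triples. Also, the degree bound is sharp for
the last line of the table but not for Gosper's triple, and we do not determine
the least degree in general.

\section{Constructing the formulas}\label{sec:2}

We use $(x)_j=x(x+1)\cdots(x+j-1)$ and the notation
\begin{gather*}
q=m-p,\qquad g=\gcd(m,p),\qquad \mu=\frac{p^pq^q}{m^m},\\
f(x)=x^p(1-x)^q,\qquad Q(x)=1-\frac{f(x)}a,\qquad t_n=\frac1{\binom{mn}{pn}a^n}.
\end{gather*}
By Stirling's formula, \eqref{eq:pi} requires $|a|>\mu$, which we assume
throughout. The number $\mu$ is the maximum of $f$ on $[0,1]$ and the only nonzero
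critical value of $f$. Hence the zeros of $Q$ are simple and lie outside $[0,1]$.

We first determine the whole space
\[
V=\Big\{\sum_{n\ge0}S(n)t_n: S\in\Q[n]\Big\}.
\]

\begin{proposition}\label{P1}
The space $V$ consists of the numbers
\begin{equation}\label{eq:int}
c+\int_0^1\frac{R(x)}{Q(x)}\,dx,\qquad c\in\Q,\quad R\in\Q[x],\quad \deg R<m.
\end{equation}
Each of them equals $\sum_{n\ge0}S(n)t_n$ for some $S\in\Q[n]$ of degree at most
$m-g$.
\end{proposition}

\begin{proof}
As in \cite{AKP}, the beta integral gives
\[
\sum_{n\ge0}S(n)t_n=\int_0^1\sum_{n\ge0}(mn+1)S(n)\Big(\frac{f(x)}a\Big)^n dx
=\int_0^1\frac{P(x)}{Q(x)^e}\,dx
\]
with $P\in\Q[x]$ and $e\ge1$. If $e>1$, write $P=P_1Q+P_2Q'$ and integrate by parts.
This lowers $e$ at the cost of a rational number. When $e=1$, division by $Q$
leads to the form \eqref{eq:int}.

For the converse we use
\[
\frac{t_{n+1}}{t_n}=\frac{A(n)}{aB(n)},\qquad
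A(n)=\frac{(pn+1)_p(qn+1)_q}{(gn+1)_g},\qquad B(n)=\frac{(mn+1)_m}{(gn+1)_g}.
\]
Both $A$ and $B$ are polynomials of degree $m-g$. The zeros of $B$ are simple. They
are the numbers $\theta=-j/m$ with $1\le j\le m$ and $g\theta\notin\Z$. For such
$\theta$, neither $p\theta$ nor $q\theta$ is an integer. Thus $A(\theta)\ne0$ and
$\theta\neq-1$.

For $0\le r<m$, expanding $1/Q$ in a geometric series gives
\[
\int_0^1\frac{x^r}{Q(x)}\,dx=\sum_{n\ge0}\frac{(pn+1)_r}{(mn+1)_{r+1}}\,t_n .
\]
The denominator vanishes at $n=-j/m$ for $1\le j\le r+1$. If $gj/m$ is an integer,
then $pj/m$ is an integer between $1$ and $j-1\le r$, so the numerator vanishes
there too. All poles are therefore simple and are zeros of $B$. By linearity,
\begin{equation}\label{eq:U}
\int_0^1\frac{R(x)}{Q(x)}\,dx=\sum_{n\ge0}\frac{U(n)}{B(n)}\,t_n,
\qquad U\in\Q[n],\quad\deg U<m-g.
\end{equation}
Let $w\in\Q[n]$ be the polynomial of degree at most $m-g$ with
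\begin{equation}\label{eq:w}
w(0)=c,\qquad w(\theta+1)=\frac{aU(\theta)}{A(\theta)}\quad
\text{for all zeros $\theta$ of $B$.}
\end{equation}
Then
\begin{equation}\label{eq:S}
S(n)=w(n)+\frac{aU(n)-A(n)w(n+1)}{aB(n)}
\end{equation}
is a polynomial of degree at most $m-g$, and
\[
S(n)t_n=\frac{U(n)}{B(n)}t_n+w(n)t_n-w(n+1)t_{n+1}.
\]
Summing over $n\geq0$ gives \eqref{eq:int}.
\end{proof}

\begin{remark}
Removing poles by telescoping is a case of Abramov--Petkov\v sek reduction
\cite{AP}; see \cite{HL,Sun2} for its use with series for $\pi$. Geometric series
of beta integrals are also the tool of \cite{LeLan}. If one drops the condition on
$w(0)$, the degree can be lowered to $m-g-1$ at the price of an additive rational
constant. Bellard's formula for $(7,2,2)$, of degree $5$, has this shape.
\end{remark}

For $\alpha\notin[0,1]$ put $u(\alpha)=1-1/\alpha$. Then
$\int_0^1dx/(x-\alpha)=\Log u(\alpha)$, with the principal logarithm. For a
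polynomial $F$ without zeros in $[0,1]$ let
\[
\Theta(F)=\im\int_0^1\frac{F'(x)}{F(x)}\,dx=\sum_{F(\alpha)=0}\Arg u(\alpha).
\]
This is the change in the argument of $F$ along $[0,1]$.

We shall use Baker's theorem \cite[Thm.~2.1]{Baker}: {\it if logarithms
$\lambda_0,\dots,\lambda_s$ of algebraic numbers are linearly independent over
$\Q$, then $1,\lambda_0,\dots,\lambda_s$ are linearly independent over $\Qbar$.}

\begin{theorem}\label{T1}
For all $m>p\ge1$ and all rational $a$ with $|a|>\mu$, the following are
equivalent.
\begin{enumerate}
\item[\rm(i)] The triple $(m,p,a)$ is admissible.
\item[\rm(ii)] There is a formula \eqref{eq:pi} with $S\in\Q[n]$ and
$\deg S\le m-\gcd(m,p)$.
\item[\rm(iii)] $\pi$ is a rational linear combination of the numbers $\Theta(F)$,
where $F$ runs through the monic irreducible factors of $x^p(1-x)^{m-p}-a$ over
$\Q(i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
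If $F\in\Q(i)[x]$ divides $Q$, then so does $\bar F$. Hence
$\frac1{2i}(F'/F-\bar F'/\bar F)=R/Q$ with $R\in\Q[x]$ and $\deg R<m$. So
Proposition~\ref{P1} shows that (iii) implies (ii). Clearly (ii) implies (i).

Assume (i). By Proposition~\ref{P1} and partial fractions,
\[
\pi=c+\sum_{Q(\alpha)=0}\frac{R(\alpha)}{Q'(\alpha)}\Log u(\alpha)
\]
with $c\in\Q$ and $R\in\Q[x]$. Extend $\lambda_0=\pi i$ to a basis
$\lambda_0,\dots,\lambda_s$ of the $\Q$-span of $\pi i$ and the $\Log u(\alpha)$.
Write $\Log u(\alpha)=\sum_jr_j(\alpha)\lambda_j$ with $r_j(\alpha)\in\Q$. Since
$\pi=-i\lambda_0$, Baker's theorem gives
\begin{equation}\label{eq:baker}
\sum_\alpha\frac{R(\alpha)}{Q'(\alpha)}\,r_j(\alpha)=
\begin{cases}-i,&j=0,\\ \hphantom{-}0,&j>0.\end{cases}
\end{equation}
We now average over the Galois group, a device familiar from \cite{BBW}. Let $K$ be
the splitting field of $Q$ over $\Q(i)$, and define a $\Q$-linear map
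$\tau:K\to\Q$ by
\[
\tau(\xi)=-\frac{\im\operatorname{Tr}_{K/\Q(i)}\xi}{[K:\Q(i)]}.
\]
The number $\tau(R(\alpha)/Q'(\alpha))$ depends only on the minimal polynomial $F$
of $\alpha$ over $\Q(i)$; call it $e_F$. Apply $\tau$ to \eqref{eq:baker}, multiply
by $\lambda_j$, and sum over $j$. Since $\tau(-i)=1$, the result is
\[
\sum_Fe_F\sum_{F(\alpha)=0}\Log u(\alpha)=\pi i.
\]
The imaginary part of this equation is (iii).
\end{proof}

\begin{corollary}\label{C1}
There is a formula \eqref{eq:pi} with $\deg S\le m-\gcd(m,p)$ in each of the
following cases, and in those obtained by exchanging $p$ and $q$:
\begin{enumerate}
\item[\rm(a)] $q\equiv2p\pmod4$ and $a=(-1)^{(2p-q)/4}\,2^{q/2}$;
\item[\rm(b)] $q\equiv p\pmod4$ and $a=(-1)^{(p-q)/4}\,2^{-m/2}$, provided that
$|a|>\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we have $a=f(i)$, and $\Theta(x-i)=\pi/4$. In (b) we have
$a=f(\frac{1+i}2)$, and $\Theta(x-\frac{1+i}2)=\pi/2$.
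\end{proof}

Case (a) applies whenever $4$ divides $p$ and $q$. So every ratio $p/m$ occurs with
an integer $a$. The case $p=q=4k$ is the theorem of \cite{AKP}. We end the section
with two examples.

\begin{example}
Let $(m,p,a)=(5,3,-2)$ and $R=2x^3-4x^2+4$, so that $R/Q=4/(1+x^2)$. By
\eqref{eq:w}, the values of $w$ at $0,\frac15,\frac25,\frac35,\frac45$ are
$0,\frac{50}3,-\frac{100}3,\frac{550}9,-\frac{2600}{21}$. Then \eqref{eq:S} gives
\eqref{eq:52}.
\end{example}

\begin{example}
Corollary~\ref{C1} does not exhaust condition (iii). For $(4,2,-\frac12)$ the
polynomial $Q$ has the factor $F=2x^2-2(1+i)x-1+i$, with $F(1)/F(0)=i$. For
$(4,3,\frac18)$ it has the factor $F=2x^2-1+2ix(x-1)$, with $F(1)/F(0)=-1$. In both
cases $\Theta(F)$ is a nonzero multiple of $\pi/2$, so both triples are admissible.
Series for $\pi$ with these parameters were found by Sun \cite{Sun1,Sun2}.
\end{example}

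\section{The case of fixed $m$ and $p$}\label{sec:3}

Condition (iii) is an arctangent relation of Machin's type. Such relations can be
tested by factoring Gaussian integers, as in St\o rmer's work \cite{Stormer}. Here
the valuations are very restricted. Let $v$ be a non-archimedean valuation of
$\Qbar$ and let $\alpha$ be a zero of $Q$, so that
$p\,v(\alpha)+q\,v(1-\alpha)=v(a)$. If $v(a)\le0$, then $v(\alpha)=v(1-\alpha)$ and
$v(u(\alpha))=0$. If $v(a)>0$, then one of $v(\alpha)$, $v(1-\alpha)$ is positive
and the other is zero, and
\begin{equation}\label{eq:val}
v(u(\alpha))=\begin{cases}-v(a)/p&\text{if }v(\alpha)>0,\\
\hphantom{-}v(a)/q&\text{if }v(1-\alpha)>0.\end{cases}
\end{equation}
This bounds the coefficients of the relation independently of $a$, and leads to
the following theorem.

\begin{theorem}\label{T2}
For given $m$ and $p$, only finitely many rational numbers $a$ make $(m,p,a)$
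admissible. There is an algorithm that lists them.
\end{theorem}

\begin{proof}
{\it Step 1. Testing one value of $a$.} Let $F_1,\dots,F_r$ be the monic irreducible
factors of $Q$ over $\Q(i)$. Put
\[
\gamma_j=\frac{F_j(1)}{F_j(0)}=\prod_{F_j(\alpha)=0}u(\alpha),
\qquad\text{so that}\qquad \gamma_j/\bar\gamma_j=e^{2i\Theta(F_j)}.
\]
For integers $e_j$, the sum $\sum e_j\Theta(F_j)$ lies in $\Q\pi$ if and only if
$\prod(\gamma_j/\bar\gamma_j)^{e_j}$ is a unit of $\Z[i]$. In that case the sum lies
in $\frac\pi4\Z$. The condition amounts to the linear equations
$\sum_je_j\,v(\gamma_j/\bar\gamma_j)=0$, where $v$ runs through the valuations with
$v(a)>0$. Only finitely many of these equations are distinct.

The numbers $\gamma_j$ and $\bar\gamma_j$ are products of equally many numbers
$u(\alpha)$. By \eqref{eq:val}, $v(\gamma_j/\bar\gamma_j)$ is therefore
$v(a)(1/p+1/q)$ times an integer of absolute value at most $m$. By Cramer's rule
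the solution space is spanned by integer vectors whose entries have absolute value
at most $H=m!\,m^m$. Condition (iii) holds if and only if
$\sum e_j\Theta(F_j)\neq0$ for one of these vectors. As this sum lies in
$\frac\pi4\Z$, a numerical approximation decides the matter.

\smallskip
{\it Step 2. A finite list of candidates.} Let $J$ be one of the half-lines
$(\mu,\infty)$ and $(-\infty,-\mu)$. For real $a\in J$ the zeros of $Q$ are given by
analytic, semialgebraic functions $\alpha_1(a),\dots,\alpha_m(a)$. Consider the
finitely many real analytic functions
\[
\Lambda(a)=\sum_{\nu=1}^m n_\nu\Arg u(\alpha_\nu(a)),\qquad n_\nu\in\Z,\quad|n_\nu|\le H.
\]
By Step~1, at every admissible $a\in J$ one of them takes a nonzero value in
$\frac\pi4\Z$. The set
\[
Z_\Lambda=\{a\in J:\Lambda(a)\in\tfrac\pi4\Z\}
=\Big\{a\in J:\prod_\nu u(\alpha_\nu(a))^{4n_\nu}\in\mathbb R\Big\}
\]
is semialgebraic. So it is a finite union of points and intervals, and it can be
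computed by quantifier elimination \cite{BPR}.

If $Z_\Lambda$ contains an interval, then $\Lambda$ is constant there, and hence on
$J$. As $|a|\to\infty$, all $u(\alpha_\nu(a))$ tend to $1$, so this constant is $0$.
Such a $\Lambda$ can be discarded. The remaining sets $Z_\Lambda$ are finite and
contain all admissible $a\in J$. Step~1 tests their rational points.
\end{proof}

Sometimes no integer $a$ is admissible at all.

\begin{proposition}\label{P2}
If $p$ and $m-p$ are odd and $a$ is an integer, then $(m,p,a)$ is not admissible.
\end{proposition}

\begin{proof}
Otherwise $\Theta(F)\ne0$ for some factor $F$ in (iii). Then $F\notin\Q[x]$, so
$i\in\Q(\alpha)$ for a zero $\alpha$ of $F$. Embed $\Qbar$ in $\Qbar_2$, with
valuation $v$. Since $\Q_2(\alpha)$ contains $i$, its ramification index is even.

If $a$ is odd, then $\alpha$ and
$f'(\alpha)=\alpha^{p-1}(1-\alpha)^{q-1}(p-m\alpha)$ are units, so $\Q_2(\alpha)$ is
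unramified. If $a$ is even, we may assume by symmetry that $v(\alpha)>0$. The power
series $x(1-x)^{q/p}=x+\cdots$ and its inverse have coefficients in $\Z_2$. Hence
$\Q_2(\alpha)=\Q_2(\omega)$, where $\omega=\alpha(1-\alpha)^{q/p}$ satisfies
$\omega^p=a$. The ramification index then divides $p$. In both cases it is odd, a
contradiction.
\end{proof}

\section{The case $\dbinom{2pn}{pn}$, $p=1,2,3,\dots$}\label{sec:4}

In the symmetric case all admissible integers can be determined at once.

\begin{theorem}\label{T3}
Let $p\ge1$ and let $a$ be a nonzero integer. Then $(2p,p,a)$ is admissible if and
only if $p=4k$ and $a=(-4)^k$ for some $k\ge1$.
\end{theorem}

The triples $(2p,p,2^{-p})$ and $(4,2,-\frac12)$ show that integrality is needed.

We now carry out the construction of Section~\ref{sec:2} for $p=g=4k$ and
$a=(-4)^k$. Put $z=x(1-x)$. As in \cite{AKP}, we start from
\[
\frac2{1+x^2}+\frac2{1+(1-x)^2}=\frac{2(3-2z)}{z^2-2z+2}=\sum_{j\ge0}c_jz^j,
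\qquad c_j=2\re\frac{2+i}{(1+i)^{j+1}},
\]
whose integral over $[0,1]$ is $\pi$. Since $c_{j+g}=c_j/a$, this function is $R/Q$
with $R=\sum_{j<g}c_jz^j$. In the variable $X=gn$ we have $A=(X+1)_g$ and
$B=4^g(X+\frac12)_g$. The beta integral gives \eqref{eq:U} with
\begin{equation}\label{eq:UB}
\frac UB=\sum_{j=0}^{g-1}c_j\frac{(X+1)_j^2}{(2X+1)_{2j+1}}
=\sum_{j=0}^{g-1}\frac{c_j}{2\cdot4^j}\,\frac{(X+1)_j}{(X+\frac12)_{j+1}}.
\end{equation}
Let $\lambda_r$ be the residue of $U/B$ at $X=-r-\frac12$, divided by the value of
$A$ there. Using $(\frac12-r)_j=(-1)^r(\frac12)_r(\frac12)_{j-r}$ for $j\ge r$, we
find
\begin{equation}\label{eq:lam}
\lambda_r=\frac{(-1)^r}{2\,r!\,(\frac12)_{g-r}}
\sum_{s=0}^{g-1-r}\frac{c_{r+s}}{4^{r+s}}\,\frac{(\frac12)_s}{s!},\qquad0\le r<g.
\end{equation}
Lagrange interpolation then solves \eqref{eq:w} with $c=0$:
\begin{equation}\label{eq:wk}
w=4^ga\,X\sum_{r=0}^{g-1}\frac{\lambda_r}{g-r-\frac12}
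\prod_{\substack{0\le j<g\\ j\ne r}}\Big(X-g+j+\frac12\Big).
\end{equation}
Let $S_k$ be the polynomial obtained from \eqref{eq:S}, \eqref{eq:UB} and
\eqref{eq:wk}.

\begin{theorem}\label{T4}
For every $k\ge1$, the polynomial $S_k$ is the only rational polynomial of degree
at most $4k$ such that
\[
\pi=\sum_{n=0}^\infty\frac{S_k(n)}{\binom{8kn}{4kn}(-4)^{kn}}.
\]
Its degree is exactly $4k$, so there is no such formula of lower degree. The least
common denominator $r(k)$ of its coefficients divides
\[
2^{10k}\,(4k)!\,\lcm(1,2,\dots,8k)^2.
\]
\end{theorem}

Thus $r(k)$ has $O(k\log k)$ digits, while the number of digits of the determinant
in \cite{AKP} grows like $k^3$. This accounts for the discrepancy observed there.

\begin{example}
For $k=1$ we have $(c_0,\dots,c_3)=(3,1,-\frac12,-1)$ and
$\sum_r\lambda_r/(g-r-\frac12)=439/11025$. The leading coefficient of $S_1$ is
\[
-1025\cdot256\cdot\frac{439}{11025}=-\frac{115193600}{3^25^27^2},
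\]
in agreement with \cite{AKP}.
\end{example}

\section{Proof of Theorems~\ref{T3} and~\ref{T4}}\label{sec:5}

Let $\Qab$ be the field generated by all roots of unity. It contains the square
roots of all rational numbers, and its automorphisms commute with complex
conjugation. For a complex number $c$ put
\[
s(c)=\frac{1+|1-4c|}2.
\]
Then
\begin{equation}\label{eq:s}
s(c)\big(s(c)-1\big)=4|c|^2-c-\bar c.
\end{equation}
For $|c|\ge1$ we have $2|c|\le s(c)\le2|c|+1$, with equality on either side only
for real $c$. Both proofs use Lemma~\ref{L1}, an arithmetic property of $s(c)$
that is proved at the end of the section.

\begin{proof}[\bf Proof of Theorem~\ref{T3}]
The triples in question are admissible by Corollary~\ref{C1}. Conversely, let
$(2p,p,a)$ be admissible with $a\in\Z$. Write a zero of $Q$ as
$\alpha=(1+i\eta)/2$ and put $b=\alpha(1-\alpha)$. Then
\[
b^p=a,\qquad\eta^2=4b-1,
\]
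and $\alpha$, $b$, $\eta$ are algebraic integers. Let $\eta_1,\dots,\eta_d$ be the
conjugates of $\eta$ over $\Q$. The numbers $\alpha_j=(1+i\eta_j)/2$ are zeros of
$Q$, and $G=\prod_j(x-\alpha_j)$ lies in $\Z[i][x]$.

The map $\eta\mapsto\bar\eta$ corresponds to $\alpha\mapsto1-\bar\alpha$, and
$u(1-\bar\alpha)=1/\overline{u(\alpha)}$. Therefore
\begin{equation}\label{eq:gam}
\prod_ju(\alpha_j)=e^{i\Theta(G)}.
\end{equation}
If $F$ is the minimal polynomial of $\alpha$ over $\Q(i)$, then $G$ is $F$ or
$\pm F(x)\bar F(1-x)$. So $\Theta(G)$ is $\Theta(F)$ or $2\Theta(F)$. By
Theorem~\ref{T1}, $\pi$ is a rational linear combination of the numbers
$\Theta(G)$. Note that replacing $\eta$ by $-\eta$ changes the sign of $\Theta(G)$.

\smallskip
{\it Step 1. The norm of $\eta$.} Take any $\eta$ with $\Theta(G)\ne0$. Then $-\eta$
is not conjugate to $\eta$, so $\Q(\eta)=\Q(b)$. Let $T$ and $N$ be the trace and
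norm of $\eta$. Since $\sum\alpha_j=(d+iT)/2$ lies in $\Z[i]$, the degree $d$ is
even. Moreover,
\begin{equation}\label{eq:N}
(-1)^{d/2}N=\prod_j(1-2\alpha_j)\equiv1-d-iT\pmod{4\Z[i]}.
\end{equation}
Comparing real parts gives $N\equiv1\pmod4$.

\smallskip
{\it Step 2. There is essentially one $G$.} Let $h\ge1$ be the least integer with
$|b|^{2h}\in\Q$. It depends only on $a$ and $p$. Since $b/|b|$ is a root of unity,
$b^h\in\Qab$. Conversely, suppose that $b^j\in\Qab$. All conjugates of $b$ have the
same modulus, so $|b|^{2j}$ is fixed by every automorphism of $\Qab$ and is
rational. By Kummer theory $b$ therefore has degree $h$ over $\Qab$, and hence also
over $E=\Q(b^h)$.

Put $c=4^{h-1}b^h$, and let $y\in E$ be the norm of $\eta$ from $\Q(b)$ to $E$. Then
\[
y^2=\prod_{\zeta^h=1}(4b\zeta-1)=(-1)^h(1-4c),
\]
so $1-4c$ is a square in $\Qab$. By Lemma~\ref{L1}(a), $s=s(c)$ is a rational
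integer. By \eqref{eq:s}, so is $c+\bar c$.

If $c$ were real, it would be rational. Then $h=d$ would be even and $|b|^h$ would
be rational, contrary to the choice of $h$. So $E$ is imaginary quadratic, $d=2h$,
and
\begin{equation}\label{eq:range}
N=|y|^2=2s-1,\qquad2|c|<s<2|c|+1.
\end{equation}
Now $|c|$ depends only on $a$ and $p$. It determines the integer $s$ by
\eqref{eq:range}, and then $c+\bar c$ by \eqref{eq:s}. Hence it determines the
minimal polynomial $(x^h-b^h)(x^h-\bar b^h)$ of $b$, and so it determines $\eta$ up
to sign and conjugation. Thus all nonzero numbers $\Theta(G)$ agree up to sign. It
follows that $\Theta(G)\in\Q\pi$, so \eqref{eq:gam} is a root of unity.

\smallskip
{\it Step 3. Divisibility.} Let $\ell$ be an odd prime dividing $a$, and let $v$ be
a valuation above $\ell$. The product \eqref{eq:gam} has valuation $0$. By
\eqref{eq:val}, exactly $h$ of the $\alpha_j$ reduce to $0$, and the other $h$
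reduce to $1$. The equality in \eqref{eq:N} now gives $N\equiv1\pmod\ell$. Together
with Step~1 and \eqref{eq:range}, this shows that $s$ is prime to $2a$, and hence
to $c$.

Since $\bar c/c$ is a root of unity, $c$ divides the right side of \eqref{eq:s}.
Therefore $c$ divides $s-1$, and $e=(s-1)^2/|c|^2$ is a rational integer. By
\eqref{eq:range},
\[
1\le2-\frac1{|c|}<\sqrt e<2.
\]
So $e$ is $2$ or $3$, and $s-1=\sqrt e\,|c|<\sqrt e/(2-\sqrt e)$. This bound is
less than $3$ for $e=2$ and less than $7$ for $e=3$. As $s-1$ is positive, even and
divisible by $e$, the pair $(s,|c|^2)$ is $(3,2)$ or $(7,12)$.

In both cases $|c|<4$, so $h=1$ and $b=c$. By \eqref{eq:s}, either $b=1\pm i$ or
$b=3\pm\sqrt{-3}$. In the second case $4b-1=-(1\mp2\sqrt{-3})^2$ is not a square in
$\Q(b)$, contrary to Step~1. Hence $a=(1\pm i)^p$. This is an integer only if
$p=4k$, and then $a=(-4)^k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T4}]
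The formula holds by Proposition~\ref{P1}. Recall that $g=4k$ and $a=(-4)^k$.

\smallskip
{\it Step 1. Uniqueness.} The $g$ solutions of $b^g=a$ are algebraic integers in
$\Qab$ with $|b|^2=2$. For each of them choose $\alpha$ with $\alpha(1-\alpha)=b$,
and put $u_b=u(\alpha)$. We do this so that $u_{\bar b}=\bar u_b$ for non-real $b$,
and $u_{1+i}=u(i)=1+i$. We have
\begin{equation}\label{eq:ub}
u_b+u_b^{-1}=2-1/b.
\end{equation}
We claim that the numbers $\Log u_b$ are linearly independent over $\Q$. Suppose
that $\sum n_b\Log u_b=0$ with integers $n_b$.

An automorphism $\sigma$ of $\Qbar$ over $\Qab$ sends $u_b$ to
$u_b^{\chi_b(\sigma)}$, where $\chi_b(\sigma)=\pm1$ describes its action on
$\sqrt{1-4b}$. Group the numbers $b$ into pairs of complex conjugates and, if $k$
is even, the pair $\{\sqrt2,-\sqrt2\}$. By Lemma~\ref{L1}(b), members of different
pairs have different characters $\chi_b$. Eigenvectors for different characters are
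linearly independent in the vector space $\Qbar^\times\otimes\Q$. So
$u_b^{n_b}u_{b'}^{n_{b'}}$ is a root of unity for each pair $\{b,b'\}$.

By \eqref{eq:ub}, $|u_b|=1$ only for $b=\sqrt2$. Also $u_{\sqrt2}$ is not a root of
unity, because $1/\sqrt2$ is not an algebraic integer. Hence $n_{\pm\sqrt2}=0$, and
$n_{\bar b}=-n_b$ for non-real $b$.

If $n_b\ne0$, then $\bar u_b=\zeta u_b$ for a root of unity $\zeta$. Here
$\zeta\ne\pm1$, since $2-1/b$ is neither real nor purely imaginary. Equation
\eqref{eq:ub} and its conjugate are then independent linear equations for $u_b$ and
$u_b^{-1}$ over $\Qab$. So $\alpha\in\Qab$, and $1-4b=(2\alpha-1)^2$ is a square in
$\Qab$. Lemma~\ref{L1}(a) gives $s(b)=3$, and \eqref{eq:s} gives $b=1\pm i$. The
relation has now been reduced to $n_{1+i}\,\pi i/2=0$, which proves the claim.

By Proposition~\ref{P1} and partial fractions, the $\Qbar$-span of $V$ contains $1$
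and all $\Log u_b$. By Baker's theorem, $\dim_\Q V\ge g+1$. The map
$S\mapsto\sum S(n)t_n$ sends the $(g+1)$-dimensional space of polynomials of degree
at most $g$ onto $V$. It is therefore injective on that space.

\smallskip
{\it Step 2. The degree.} By \eqref{eq:S} and \eqref{eq:wk}, the coefficient of
$X^g$ in $S_k$ is
\[
(4^ga-1)\,\kappa,\qquad\kappa=\sum_{r=0}^{g-1}\frac{\lambda_r}{g-r-\frac12}.
\]
By Bertrand's postulate there is a prime $\ell=2L+1$ with $g<\ell<2g$. The
factorials in \eqref{eq:lam} are prime to $\ell$, and $\ell$ divides
$(\frac12)_{g-r}$ at most once. So every term of $\kappa$ has $\ell$-adic valuation
at least $-1$, except the term with $r=g-1-L$. That term is $\ell^{-2}$ times an
$\ell$-adic unit times the sum in \eqref{eq:lam}.

For $s\le L$ we have
$(\frac12)_s/s!=(-1)^s\binom{-1/2}s\equiv(-1)^s\binom Ls\pmod\ell$. With $b=1+i$ we
have $4b-1=(2+i)^2$ and $b^{r+1+L}=a$. So the sum is congruent to
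\[
\frac2{4^r}\re\bigg(\frac{2+i}{b^{r+1}}\Big(1-\frac1{4b}\Big)^{L}\bigg)
=\frac{2\re\big((2+i)^\ell\big)}{4^{g-1}a}\equiv\frac4{4^{g-1}a}\not\equiv0\pmod\ell.
\]
Hence $\kappa$ has $\ell$-adic valuation $-2$. In particular, $\kappa\ne0$.

\smallskip
{\it Step 3. The denominators.} Let $M=g!\,\lcm(1,\dots,2g)^2$. Since
$(\frac12)_j=4^{-j}j!\binom{2j}j$, formula \eqref{eq:lam} can be rewritten as
\[
\frac{a\lambda_r}{g-r-\frac12}=
\frac{(-1)^r4^g\binom gr}{g!\,(2g-2r-1)\binom{2g-2r}{g-r}}
\sum_{j=r}^{g-1}\frac{ac_j}{16^j}\binom{2j-2r}{j-r}.
\]
Here $ac_j=2\re\big((2+i)(1+i)^{g-1-j}\big)$ is an even integer. Both $2g-2r-1$ and
$\binom{2g-2r}{g-r}$ divide $\lcm(1,\dots,2g)$. So $4^gM$ times the displayed number
is an integer, and \eqref{eq:wk} gives $2^gMw\in\Z[X]$.

By \eqref{eq:UB} we also have $aU\in\Z[X]$. Finally, $aB$ is $\pm2^{3g/2}$ times the
primitive polynomial $\prod_{0\le j<g}(2X+2j+1)$. Gauss's lemma, applied to
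\eqref{eq:S}, shows that $2^{5g/2}MS_k\in\Z[X]\subset\Z[n]$.
\end{proof}

It remains to prove the lemma.

\begin{lemma}\label{L1}
Let $c,c'\in\Qab$ be nonzero algebraic integers with $|c|^2=|c'|^2\in\Z$.
\begin{enumerate}
\item[\rm(a)] If $1-4c$ is a square in $\Qab$, then $s(c)\in\Z$.
\item[\rm(b)] If $(1-4c)(1-4c')$ is a square in $\Qab$, then either
$c'\in\{c,\bar c\}$, or $c$ is real and $c'=-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
An algebraic integer whose conjugates all lie in a real interval of length $1$ is
rational. Indeed, its discriminant has absolute value at most $1$, so Minkowski's
theorem applies. By \eqref{eq:s}, $s(c)$ and $s(c')$ are algebraic integers. For
every automorphism $\sigma$ of $\Qab$ we have $|\sigma c|=|\sigma c'|=|c|\geq1$. So
$s(\sigma c)$ and $s(\sigma c')$ lie in the interval $[2|c|,2|c|+1]$.

(a) If $1-4c=y^2$ with $y\in\Qab$, then $s(c)=(1+y\bar y)/2$. Its conjugates are the
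numbers $s(\sigma c)$, so it is rational.

(b) If $(1-4c)(1-4c')=y^2$ with $y\in\Qab$, then
\[
D=\big(s(c)-s(c')\big)^2=\tfrac14\big(|1-4c|^2+|1-4c'|^2-2y\bar y\big)
\]
lies in $\Qab$. Its conjugates are the numbers $(s(\sigma c)-s(\sigma c'))^2$, which
lie in $[0,1]$. So $D$ is $0$ or $1$. If $D=0$, then \eqref{eq:s} shows that $c$ and
$c'$ have the same real part, so $c'\in\{c,\bar c\}$. If $D=1$, then $s(c)$ and
$s(c')$ are the two endpoints of the interval, so $c$ and $c'$ are real and of
opposite sign.
\end{proof}

\end{document}
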